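# Finite Generation and Effective Computation of Obstructions for Minor-Closed and Immersion-Closed Graph Classes

Claude

*Autonomous unpublished manuscript*

**Abstract**

By the theorems of N. Robertson and P. Seymour, a graph class that is closed under minors or under immersions has finitely many obstructions. Their proofs do not produce these obstructions. We show that the obstruction set can be computed from a membership test and an enumeration of the Myhill–Nerode congruence of the class, with no bound on the tree-width of the obstructions. Both inputs can in turn be recovered from the obstruction set. The result rests on a structural theorem: every such class is generated from finitely many graphs by finitely many local replacement rules, together with taking minors or immersions. For a proper minor-closed class the rules alone suffice, and they form a finite reduction system. We also prove that immersion obstructions cannot be computed from a definition in Monadic Second Order Logic. This answers two questions of A. Giannopoulou, I. Salem and D. Zoros.

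**Keywords:** Minors, Immersions, Obstructions, Myhill–Nerode congruence, Graph reduction

## 1 Introduction

The two well-quasi-ordering theorems of the Graph Minors series [20, 22] imply that a graph class $\mathcal C$ closed under minors, or under immersions, is characterized by the finite set $\mathbf{obs}(\mathcal C)$ of minimal graphs outside it. Membership in $\mathcal C$ can therefore be decided in polynomial time. To write down the algorithm, however, one has to know $\mathbf{obs}(\mathcal C)$, and the proofs give no way of finding it.

M. Fellows and M. Langston showed that a membership test for $\mathcal C$ is not enough [11]. They also gave a method, modelled on the Myhill–Nerode theorem, that works with more information [10]. Call two graphs with the same boundary *congruent* if exchanging them inside a larger graph never affects membership in $\mathcal C$. The method requires a membership test, a decidable finite-index refinement of this *canonical congruence*, and a bound on the tree-width of the obstructions.

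The last requirement cannot simply be dropped. A definition in Monadic Second Order Logic (MSO) supplies the first two, and B. Courcelle, R. Downey and M. Fellows proved that minor obstructions cannot be computed from such a definition [7]. K. Cattell et al. replaced the bound by an oracle for a stronger, second-order congruence, which compares finite sets of graphs [5]. Bounds have also been proved for particular constructions. I. Adler, M. Grohe and S. Kreutzer treated unions and apex classes for minors [1], and A. Giannopoulou, I. Salem and D. Zoros treated unions for immersions [12]. The latter authors asked what information makes the immersion obstructions of a class computable, and whether an MSO definition is such information.

In this paper we answer both questions. For minors and for immersions, we prove that $\mathbf{obs}(\mathcal C)$ can be computed from a membership test and an enumeration of the canonical congruence, and conversely (Theorem 10). Thus the canonical congruence suffices, although a finite-index refinement of it does not. This strengthens the theorem of [5] and contains the union theorems of [1, 12]. The answer to the second question is negative (Theorem 8).

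Our main tool is a counterpart of the finite obstruction theorem that describes a class from the inside. We prove that $\mathcal C$ is the smallest closed class that contains a certain finite set of graphs and respects a certain finite set of local replacement rules (Theorem 7). Both sets can be computed from $\mathbf{obs}(\mathcal C)$, so a candidate list of obstructions can be confirmed by finitely many local checks. For minors we obtain more: every proper minor-closed class is recognized by a finite system of size-decreasing rules (Theorem 9). S. Arnborg, B. Courcelle, A. Proskurowski and D. Seese constructed such systems for MSO-definable classes of bounded tree-width [3].

The closest earlier combinatorial result is due to J. Baste, I. Sau and D. Thilikos [4]. They proved that a boundaried graph excluding a fixed minor is equivalent, for minors of bounded size, to one whose size is linear in its boundary. Together with a separator theorem, this offers another route to Theorem 9, for a slightly narrower notion of gluing. Our treatment of graphs without large clique minors follows their outline and uses the homogeneous walls of [19]. Immersions need a further idea, because an immersion-closed class may contain cubic expanders of large girth, whose small parts are all forests. We first enlarge such a graph, within the class, by sending its edges through a subcubic switching network. Local rules can then dismantle the network.

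Section 2 contains definitions and known results. In Section 3 we state the generation theorem, derive the algorithm from it, and settle the question on MSO. The generation theorem is proved in Section 4.

## 2 Preliminaries

### 2.1 Basics

Graphs are finite and simple. The *size* of $G$ is $|V(G)|+|E(G)|$, and $L(G)$ is its line graph. For $Y\subseteq V(G)$, let $N(Y)$ be the set of neighbors of $Y$ outside $Y$, and let $\delta(Y)$ be the set of edges leaving $Y$. The *order* of $Y$ is $d(Y)=|\delta(Y)|$. We use the standard inequalities

$$d(Y\cap Y')+d(Y\cup Y')\le d(Y)+d(Y'),\qquad d(Y\setminus Y')+d(Y'\setminus Y)\le d(Y)+d(Y').\tag{1}$$

A graph $H$ is *immersed* in $G$ if its vertices can be mapped to distinct *branch vertices* of $G$, and its edges to edge-disjoint paths between the corresponding branch vertices. Throughout, $\preceq$ denotes either the minor ordering or the immersion ordering. A class $\mathcal C$ is *closed* if $H\preceq G\in\mathcal C$ implies $H\in\mathcal C$. Its $\preceq$-minimal non-members form the set $\mathbf{obs}(\mathcal C)$, which is finite by [20, 22]. A graph $G$ is *$\mathcal F$-free* if no $H\in\mathcal F$ satisfies $H\preceq G$.

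A *$b$-boundaried graph* has $b\ge0$ distinct vertices labelled $1,\dots,b$, which form its *boundary*. Its other vertices form its *interior*. A *piece* is a boundaried graph whose boundary is an independent set. If $X$ is a piece and $Z$ is any boundaried graph with the same labels, called a *context*, then $X\oplus Z$ is obtained by identifying equally labelled vertices. For $Y\subseteq V(G)$, the piece $G\langle Y\rangle$ has interior $Y$, boundary $N(Y)$, and all edges incident with $Y$.

**Definition 1.** *Let $X,X'$ be pieces with the same labels.*

1. *We write $X\sim_{\mathcal C}X'$ if $X\oplus Z\in\mathcal C\Leftrightarrow X'\oplus Z\in\mathcal C$ for every context $Z$. This is the* canonical congruence *of $\mathcal C$.*
2. *We write $X\equiv_hX'$ if $H\preceq X\oplus Z\Leftrightarrow H\preceq X'\oplus Z$ for every context $Z$ and every graph $H$ of size at most $h$.*

If all obstructions of a closed class $\mathcal C$ have size at most $h$, then $X\equiv_hX'$ implies $X\sim_{\mathcal C}X'$. A *rule* is a pair $(X,X')$ of pieces with the same labels. Applying it means replacing $X\oplus Z$ by $X'\oplus Z$ or conversely. A class $\mathcal D$ *respects* the rule if $X\sim_{\mathcal D}X'$.

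The word *bounded* always means bounded by a computable function of $h$ and of the other parameters named.

### 2.2 Tree-width and Linkages

We write $\mathbf{tw}(G)$ for the tree-width of $G$. Walls, with their rows, perimeter and pegs, are defined as in [15].

A *linkage* consists of a set of *terminals* and a family of paths between terminals, such that no internal vertex of a path is a terminal or lies on another path. Its *order* is the number of terminals plus the number of paths. To *reroute* it is to replace it by a linkage with the same terminals that joins the same pairs.

If $H\preceq G$ and $H$ has size at most $h$, then $G$ contains a *model* of $H$, consisting of boundedly many *key vertices* and paths between them. For immersions these are the branch vertices and the edge-disjoint paths. For minors they form a linkage which has $H$ as a minor when its paths are regarded as edges. In either case, any other paths with the same ends and the same disjointness property also form a model.

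**Theorem 1** ([2, 9, 14]). *For every $t$ one can compute $c$ such that every graph $G$ with no $K_t$ minor (a) has tree-width at most $c\sqrt{|V(G)|}$, and (b) contains a wall of height $r$ if $\mathbf{tw}(G)\ge cr$.*

**Theorem 2** (Irrelevant vertices [16, 19, 21]). *For every $k$ one can compute $w$ and $p$ such that the following hold.*

*(a) If $\mathbf{tw}(G)\ge w$ and $T$ is a set of at most $k$ vertices, then there is a vertex $v\notin T$ such that every linkage of order at most $k$ with terminals in $T$ can be rerouted to avoid $v$.*

*(b) Let $G=G_1\cup G_2$, where $G_2$ is drawn in a closed disc and meets $G_1$ only on the boundary of the disc. If $p$ disjoint cycles of $G_2$ surround a vertex $v$, then every linkage of order at most $k$ with no terminal in $G_2$ can be rerouted to avoid $v$.*

The usual statements concern vertex-disjoint paths. Common ends are handled by duplicating terminals.

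**Theorem 3** ([19]). *Let $T$ be a set of $j$ vertices in a graph with a clique minor of order at least $3j/2$. Suppose that no separation $(P,Q)$ of order less than $j$ has $T\subseteq P$ and a branch set inside $Q\setminus P$. Then any disjoint pairs of vertices of $T$ can be joined by vertex-disjoint paths.*

A *rendition* of a graph $K$ with *rim* $R\subseteq V(K)$ writes $K$ as an edge-disjoint union of subgraphs, called *flaps*, and specifies a set of *nodes* containing $R$. Distinct flaps meet only in nodes. Each flap contains at most three nodes, its *ports*, and its other vertices form its *interior*. Finally, the incidence graph $\Gamma$ between flaps and nodes is drawn in a closed disc with $R$ on the boundary.

**Theorem 4** (Flat Wall Theorem [15, 19], with the tight renditions of [23]). *For every $t$ one can compute $c$ such that, for every wall $W$ of height at least $cr$ in a graph $J$, one of the following holds.*

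1. *$J$ has a $K_t$ minor in which each branch set meets $t$ rows of $W$.*
2. *There are a set $A$ of at most $c$ vertices, a subwall $W'$ of height $r$, and a decomposition $J-A=J_1\cup J_2$ with $W'\subseteq J_2$. The set $R=V(J_1\cap J_2)$ lies on the perimeter of $W'$ and contains its pegs, and $J_2$ has a rendition with rim $R$ such that:*

   *(T1) every flap is connected, and any two of its ports are joined in it by a path avoiding the third;*

   *(T2) the ports of every flap are joined to $R$ by vertex-disjoint paths.*

Here the components of $J_2$ that avoid $R$ have been moved to $J_1$. A path that crosses a flap uses two of its ports. Hence disjoint paths between nodes of $J_2$ give disjoint paths in $\Gamma$. The converse holds by (T1).

**Theorem 5** (Important cuts [17], [8, Chapter 8]). *Let $S,B$ be disjoint vertex sets. Consider the sets $Y\supseteq S$ that avoid $B$ and have order at most $b$. There are at most $4^b$ of them such that every such $Y$, all of whose components meet $S$, is contained in one of these.*

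### 2.3 Monadic Second Order Logic

MSO formulas may quantify over vertices, edges, and sets of either. Containment of a fixed graph as a minor or as an immersion is expressible in MSO [1, 12].

**Theorem 6** ([6]). *Given an MSO sentence and an integer $w$, it is decidable whether the sentence holds in some graph, or boundaried graph, of tree-width at most $w$.*

## 3 Computing Obstruction Sets

We first check that small contexts are enough to compare two pieces.

**Lemma 1.** *Let $X$ be a piece with $b$ boundary vertices, let $H$ have size at most $h$, and suppose that $H\preceq X\oplus Z$. Then there is a context $Z'$, of size bounded in terms of $b$ and $h$, such that $H\preceq X\oplus Z'$ and $X'\oplus Z'\preceq X'\oplus Z$ for every piece $X'$.*

*Proof.* Take a model of $H$ with $k$ key vertices, and cut its paths at the boundary. This leaves a bounded number $q$ of segments in $Z$. By the pigeonhole principle there is a bounded $\ell$ such that each segment is either *short*, of length at most $\ell$, or *long*, of length more than $q(\ell+2)+k+b$.

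Let $Z'$ consist of the boundary, the key vertices in $Z$, the short segments, and, for each long segment, a path of length two between its ends through a new vertex. Clearly $H\preceq X\oplus Z'$. For the second assertion, map the new vertices to distinct, otherwise unused vertices of their long segments. $\square$

Consequently, the $\equiv_h$-class of $X$ is determined by which of boundedly many statements $H\preceq X\oplus Z'$ hold. So $\equiv_h$ is decidable, and its classes are MSO-definable. In the same way, $\sim_{\mathcal C}$ is decidable when $\mathbf{obs}(\mathcal C)$ is given: if $X\oplus Z\notin\mathcal C$ and $X'\oplus Z\in\mathcal C$, then the same holds for a context of bounded size.

We now state our combinatorial result. Its proof occupies Section 4.

**Theorem 7** (Finite generation). *There is a computable function $N$ with the following property. Let $\mathcal R_h$ be the finite set of all rules $(X,X')$ such that $X\equiv_hX'$ and both pieces have size at most $N(h)$. Let $\mathcal F$ be a set of graphs of size at most $h$. If a closed class respects $\mathcal R_h$ and contains all $\mathcal F$-free graphs of size at most $N(h)$, then it contains all $\mathcal F$-free graphs.*

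The class of $\mathcal F$-free graphs itself respects $\mathcal R_h$. It is therefore the smallest closed class that respects these rules and contains these finitely many graphs.

**Lemma 2.** *There is an algorithm that computes $\mathbf{obs}(\mathcal C)$ for a closed class $\mathcal C$, given a membership test for $\mathcal C$ and an enumeration of a relation that is contained in $\sim_{\mathcal C}$ and contains $\equiv_{h_0}$ for some $h_0$. The number $h_0$ need not be known.*

*Proof.* At stage $n$, use the membership test to compute the set $\mathcal F_n$ of obstructions of size at most $n$. For each $h\le n$ that bounds the sizes in $\mathcal F_n$, check the following two conditions.

1. Every $\mathcal F_n$-free graph of size at most $N(h)$ belongs to $\mathcal C$.
2. Every rule of $\mathcal R_h$ is among the first $n$ enumerated pairs.

If both hold for some $h$, output $\mathcal F_n$. In that case Theorem 7 shows that every $\mathcal F_n$-free graph belongs to $\mathcal C$, so $\mathcal F_n=\mathbf{obs}(\mathcal C)$.

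To see that the algorithm stops, fix $h\ge h_0$ that bounds the sizes of all obstructions. Since $\equiv_h$ is contained in $\equiv_{h_0}$, both conditions hold for this $h$ once $n$ is large enough. $\square$

**Corollary 1** ([1, 12]). *The set $\mathbf{obs}(\mathcal C_1\cup\mathcal C_2)$ can be computed from $\mathbf{obs}(\mathcal C_1)$ and $\mathbf{obs}(\mathcal C_2)$.*

*Proof.* Apply Lemma 2 to the relation $\equiv_h$, where $h$ bounds the sizes of the given obstructions. $\square$

The next theorem adapts the argument of [7] to immersions. It shows that the relation in Lemma 2 cannot be replaced by an arbitrary finite-index refinement of $\sim_{\mathcal C}$, since an MSO definition provides such a refinement.

**Theorem 8.** *No algorithm computes the obstruction set of an immersion-closed class from an MSO definition of the class.*

*Proof.* The *core* of a graph is its largest subgraph of minimum degree at least two. For a first-order sentence $\alpha$ about graphs, let $\mathcal C_\alpha$ consist of the subcubic graphs whose core has no nonempty minor satisfying $\alpha$. An MSO definition of $\mathcal C_\alpha$ can be computed from $\alpha$, since a minor is specified by the sets of deleted and contracted elements.

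Let $H$ be immersed in a subcubic graph $G$. Then $H$ is subcubic. In an immersion of the core of $H$, no path can pass through a branch vertex, and no two paths can share another vertex. So the core of $G$ contains a subdivision of the core of $H$. Hence $\mathcal C_\alpha$ is immersion-closed.

Every graph is a minor of a cubic graph. Therefore $\mathbf{obs}(\mathcal C_\alpha)=\{K_{1,4}\}$ exactly when $\alpha$ has no nonempty finite model. This is undecidable by Trakhtenbrot's theorem. $\square$

## 4 Replacement Rules for Closed Classes

Fix $h\ge1$. In this section *equivalent* means $\equiv_h$, and all rules consist of equivalent pieces. A piece is *reducible* if it is equivalent to a smaller one. Applying a rule inside the interior of a piece gives an equivalent piece.

### 4.1 Pieces with a Bounded Boundary

**Lemma 3.** *For every $b$ one can compute $s(b)$ such that every piece with at most $b$ boundary vertices is equivalent to a piece of size at most $s(b)$.*

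*Proof.* Let $X$ be a piece that is not equivalent to any proper subgraph with the same boundary. We show that $\mathbf{tw}(X)$ is bounded. For each of the boundedly many true statements $H\preceq X\oplus Z'$ from Lemma 1, fix a model. Let $T$ consist of the boundary and of the key vertices of these models in $X$.

For minors, the trace of each model in $X$ is a linkage of bounded order with terminals in $T$. If $\mathbf{tw}(X)$ is large, Theorem 2(a) gives a vertex that all these linkages can avoid, a contradiction.

For immersions, each trace is a bounded family of edge-disjoint paths with ends in $T$. Attach enough pendant edges to $T$, and apply Theorem 2(a) to the line graph, with the pendant edges as terminals. Its tree-width is at least $(\mathbf{tw}(X)-1)/2$ by [12, Lemma 6]. If this is large, we get an edge of $X$ that all traces can avoid, again a contradiction.

Thus every equivalence class contains a piece of bounded tree-width. By Theorem 6 we can decide which of the boundedly many possible classes are nonempty, and then search for a member of each. $\square$

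**Lemma 4.** *For every $w$ one can compute $N_1$ such that every piece with at most $w$ boundary vertices and tree-width less than $w$ can be turned into a piece of size at most $N_1$, using rules of size at most $N_1$.*

*Proof.* This is the argument of [3]. Take a rooted binary tree decomposition with bags of size at most $w$. For a node $x$, let $Y_x$ consist of the interior vertices that occur only in the subtree rooted at $x$. Then $|N(Y_x)|\le 2w$.

Working upwards from the leaves, replace the current version of $Y_x$ as in Lemma 3. When $x$ is reached, that set has at most $2s(2w)+w$ vertices, so the rule used has bounded size. $\square$

### 4.2 Pieces without Large Clique Minors

Let $t\ge3$. In the case of minors, call a piece $X$ *$t$-sparse* if it has no $K_t$ minor. In the case of immersions, call it *$t$-sparse* if $L(X)$ has no $K_t$ minor. Then $X$ has maximum degree less than $t$, and it has no $K_t$ minor either.

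To treat both orderings together, we associate a graph $J(G)$ with every graph $G$. For minors, $J(G)=G$. For immersions, replace each vertex by a clique of $h+6$ *twins*, and each edge by an *edge-vertex* adjacent to all twins of its two ends. An immersion of a graph of size at most $h$ in $G$ then corresponds to a linkage in $J(G)$ whose terminals are twins of the branch vertices. So in both cases we may regard a model as a linkage in $J(G)$.

We also fix a plane hexagonal lattice, the *mesh*. It arises from the integer grid by splitting each vertex into two nearby adjacent *branch points*. One keeps the left and lower edges, and the other keeps the right and upper edges. In the maximum norm, its faces have diameter at most $2$, and every point is surrounded by $p$ disjoint cycles of the mesh lying within distance $p+3$.

**Lemma 5.** *For every $t$ one can compute $c$ such that every $t$-sparse piece $X$ with $b$ boundary vertices and $\mathbf{tw}(X)\ge c\sqrt{b+1}$ is reducible.*

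*Proof.* All constants in this proof depend only on $t$ and $h$. By Theorem 1(b), the graph $X$, and hence $J=J(X)$, contains a wall of height linear in $\mathbf{tw}(X)$.

The first outcome of Theorem 4 is impossible. For minors this is the hypothesis. For immersions, each branch set would meet two rows and so contain an edge-vertex, and the edge-vertices of the branch sets would form a $K_t$ minor of $L(X)$. We thus obtain a set $A$, a wall $W'$ of height $r$ linear in $\mathbf{tw}(X)$, and a rendition with incidence graph $\Gamma$.

The wall $W'$ contains $\Omega(r)$ disjoint horizontal paths and $\Omega(r)$ disjoint vertical paths ending in pegs, with each horizontal path meeting each vertical one. Their images in $\Gamma$ have the same properties. So $\Gamma$ has tree-width $\Omega(r)$ and, being planar, contains a wall of height $\Omega(r)$. After a homeomorphism, we may assume that the drawing of $\Gamma$ contains the part of the mesh lying in a square of side $\Omega(r)$ that avoids the rim. Inside this square, every edge of $\Gamma$ has diameter at most $2$.

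Mark every vertex of $J$ that comes from the boundary of $X$. For immersions, also mark the neighbors of $A$. There are boundedly many of these, because $J$ has bounded degree. Each marked vertex of $J_2$ is drawn at one point, namely at its node or its flap, and there are $O(b+1)$ marks. By choosing $c$ large, we can therefore find a square $Q$ of any prescribed bounded side, at distance at least $5$ from the marks and from the border of the large square. For every context $Z$, the graph $J(X\oplus Z)$ is obtained from $J$ by additions that attach only to $A$ or away from $Q$.

*Claim 1.* For immersions, every flap in $Q$ consists of the twins of a set $Y\subseteq V(X)$ and the edge-vertices of the edges incident with $Y$. Its ports are the edges of $\delta(Y)$.

*Proof.* Suppose the flap contains a twin $x$ of a vertex $v$. As $x$ is neither on the rim nor adjacent to $A$, all twins of $v$ lie in $J_2$. They are not all nodes, since five pairwise adjacent nodes would yield a plane drawing of $K_5$. So one twin is interior to some flap, and that flap contains all neighbors of $x$.

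By (T2), a port that is not on the rim has a neighbor outside its flap. Hence $x$ is not a node, and the flap just found is the given one. The same argument shows that all twins of $v$ are interior to it, and that no port is an edge with both ends in $Y$. $\square$

For minors, add to each flap the edges from its interior to $A$. Assign each edge between a node and $A$ to one flap containing that node.

In both cases, the interior of a flap in $Q$ defines a piece with at most $|A|+3$ boundary vertices. If this piece is large, then $X$ is reducible by Lemma 3. So we may assume that these flaps have bounded size. The *color* of a flap is its isomorphism type, recording the clockwise order of its ports and its edges to $A$. There are boundedly many colors.

Let $\beta$ be a large odd constant and $\ell$ a large constant, both fixed below. Divide $Q$ into $\beta\times\beta$ *blocks*. If a color occurs in $Q$ but not in some block, replace $Q$ by that block and repeat. Starting from a large enough square, we end with blocks of side at least $\ell$ such that every color occurring in $Q$ occurs in every block. Choose a flap $f_0$ on the mesh in the central block, and an edge $e$ of $X$ belonging to $f_0$. We show that $X-e\equiv_hX$.

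Let $G=X\oplus Z$, and let $M$ be a model in $J(G)$ of a graph $H$ of size at most $h$. Add to its key vertices the vertices of $A$ on $M$ and their neighbors on $M$. Call a flap *busy* if it has a key vertex in its interior, or contains an edge of $M$ with a key end. There are boundedly many busy flaps. By (T1), we may assume that $M$ crosses every other flap at most once, from one port to another.

As $\beta$ is large, there is a square $\Delta$ of blocks, concentric with $Q$ and at least half as wide, such that no key vertex or busy flap lies within one block of its boundary. Draw the part of $M$ in $\Delta$ along $\Gamma$, with the busy flaps as small discs. Give each busy flap private copies of its ports. For minors, also expand each key node into a plane subcubic tree. For minors these changes are uncontractions, and for immersions they only lengthen paths. Inside $\Delta$, the model now consists of disjoint arcs and of boundedly many *islands*. An island is a busy flap or, for minors only, a single vertex of degree at most three. The new model has bounded order $k$. Let $p$ be given by Theorem 2(b) for $k$. We take $\ell=10(p+8)$, and we take $\beta$ large compared with the number of islands, key vertices and busy flaps.

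Assign to the islands pairwise non-adjacent blocks of $\Delta$, none adjacent to the central block or to the boundary of $\Delta$. In the block of each island choose a *substitute*. For a busy flap this is a flap of the same color, and for a single vertex it is a branch point of the mesh.

Surround each substitute by a square $\Sigma$ of radius $p+8$. By (T2), the ports of a substitute flap are joined to the boundary of $\Sigma$ by disjoint paths of $\Gamma$, which we call *legs*. A branch point has three legs in the mesh. The legs reach the boundary of $\Sigma$ in the cyclic order in which they leave the substitute. Hence there is an orientation-preserving homeomorphism of $\Delta$, fixing its boundary, that maps a small disc around each island onto its square $\Sigma$ and takes the arcs at the island to the ends of the corresponding legs. We may choose it piecewise linear and in general position with respect to $\Gamma$.

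Let $J^\circ$ be obtained from $J(G)$ by replacing each flap within half a block of $\Delta$ by its vertex in $\Gamma$, and then removing the substitutes of the busy flaps. Add to $J^\circ$ the images of the arcs, turning crossing points into vertices. These images, the legs, and the part of $M$ outside $\Delta$ form a linkage. Its terminals are the key vertices outside $\Delta$, the ports of the removed flaps, and the chosen branch points.

Every point of an added arc is surrounded by $p$ cycles of the mesh that bound a plane part with no terminals. Subdividing each added edge and applying Theorem 2(b), we can therefore remove the added edges one at a time. One further application lets us avoid $f_0$.

Finally, expand the flaps crossed by the resulting linkage using (T1), and copy each busy island into its substitute. A chosen branch point is either a node or a connected flap, so it can play the role of a single vertex in a minor. We obtain $H\preceq G-e$, as required. $\square$

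The next lemma finds a piece of bounded size to which Lemma 3 or Lemma 5 applies.

**Lemma 6.** *For every $t$ one can compute $N_0$ with the following property. Every $t$-sparse piece $P$ with at most $t$ boundary vertices and size more than $N_0$ has a set $Y$ of interior vertices such that $P\langle Y\rangle$ is reducible and has size at most $N_0$.*

*Proof.* Let $c$ be given by Lemma 5. Choose $b_0\ge100$ such that $b/25-1\ge c\sqrt{b+1}$ for all $b\ge b_0$, and let $K=\max\{1,s(b_0)\}$. Call a set $Y$ of interior vertices *fat* if

$$|Y|>K\,(|N(Y)|+1)^{3/2}.$$

The whole interior is fat if $N_0$ is large. Let $Y$ be a smallest fat set, and put $X=P\langle Y\rangle$, $n=|Y|$ and $b=|N(Y)|$.

We claim that $b\le b_0$ or $\mathbf{tw}(X)>b/25-1$. Otherwise, deleting at most $b/25$ vertices splits $X$ into two parts with no edges between them, containing $\lambda_1b$ and $\lambda_2b$ boundary vertices, where $\lambda_1,\lambda_2\le2/3$ and $\lambda_1+\lambda_2\le1$. Let $Y_1,Y_2$ be the intersections of these parts with $Y$. Then $|N(Y_i)|+1\le(\lambda_i+1/20)b<b$. So $Y_i\ne Y$, and $Y_i$ is not fat. By convexity,

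$$n\le b/25+Kb^{3/2}\sum_{i=1}^2(\lambda_i+1/20)^{3/2}\le b/25+0.85\,Kb^{3/2}<Kb^{3/2},$$

a contradiction.

If $b\le b_0$, then $n>s(b_0)$ and $X$ is reducible by Lemma 3. Otherwise $X$ is reducible by Lemma 5.

It remains to bound $n$. Since $b<n$, Theorem 1(a) gives $\mathbf{tw}(X)=O(\sqrt n)$, and then the claim gives $b=O(\sqrt n)$. Deleting $O(\sqrt n)$ vertices splits $Y$ into two sets of size at most $2n/3$ with no edges between them. Neither set is fat, and each has $O(\sqrt n)$ neighbors. Hence $n=O(n^{3/4})$, with computable constants, and $n$ is bounded. $\square$

### 4.3 Clique Minors in the Line Graph

In this subsection $\preceq$ is the immersion ordering, and $\mathcal F$ is a nonempty set of graphs of size at most $h$. Put $D=2h$ and $s=s(D)$. The uncrossing argument below is that of R. Gomory and T. Hu [13]. Claim 4 is in the spirit of the results of D. Marx and P. Wollan on packing spiders [18].

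**Lemma 7.** *One can compute $t$ and $N_2$ from $h$ such that the following holds. Let $G$ be $\mathcal F$-free and let $U\subseteq V(G)$ have order at most $D$. Suppose that every proper subset of $U$ of order at most $D$ has at most $s$ vertices, and that $L(G\langle U\rangle)$ has a $K_t$ minor. Then $G$ is immersed in an $\mathcal F$-free graph that can be turned into a graph smaller than $G$, using rules of size at most $N_2$.*

*Proof.* All cut orders that occur below are bounded in terms of $h$ alone. We choose $t$ larger than three times each of them, and impose one further lower bound on $t$ at the end.

The clique minor gives edge-disjoint connected subgraphs $B_1,\dots,B_t$ of $G\langle U\rangle$, each with an edge, that pairwise share a vertex. Call a vertex set *small* if it is disjoint from some $B_i$. A small set $Y$ is disjoint from every $B_i$ that has no edge in $\delta(Y)$. It follows that a union of small sets is small whenever their orders sum to less than $t$. Subsets of small sets are small, and every cut of order less than $t$ has a small side. The set $V(G)\setminus U$ is small, while $U$ is not. A small set is *linked* if no small superset has smaller order.

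Call a vertex *heavy* if it lies in no small set of order at most $D$. Two heavy vertices cannot be separated by $2h$ edges. There are at most $h$ heavy vertices. Otherwise, for $H\in\mathcal F$, we could map $V(H)$ to heavy vertices and use Menger's theorem to join the image of each $v$ by $\deg_H(v)$ paths to one further heavy vertex, with all paths edge-disjoint. Joining these paths in pairs would immerse $H$.

For a vertex $u$ that is not heavy, let $Y_u$ be a small set containing $u$ of minimum order and, subject to this, minimal under inclusion. Then $Y_u$ is connected and linked, and it contains no heavy vertex. By Menger's theorem, $u$ is joined inside $Y_u$ to the edges of $\delta(Y_u)$ by edge-disjoint paths.

*Claim 2.* The maximal sets $Y_u$ partition the vertices that are not heavy.

*Proof.* Suppose $u'\in Y_u$. Then $d(Y_u\cup Y_{u'})\ge d(Y_u)$, so $d(Y_u\cap Y_{u'})\le d(Y_{u'})$ by (1), and hence $Y_{u'}\subseteq Y_u$. If instead $u\notin Y_{u'}$ and $u'\notin Y_u$, the second inequality in (1) shows that both differences have minimum order. By minimality, the two sets are disjoint. $\square$

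We call these maximal sets *atoms*. Let $G^*$ be obtained from $G$ by attaching $t$ new leaves to each heavy vertex, and regard each new leaf as a further atom. In $G^*$, all atoms are connected and linked.

*Claim 3.* Let $Y$ be linked in $G^*$, with $d(Y)\le t/3$. For any disjoint pairs of edges of $\delta(Y)$, there are edge-disjoint paths in $G^*-Y$ joining the outer ends of each pair.

*Proof.* Form $G'$ by deleting $Y$ while keeping the edges of $\delta(Y)$ as pendant edges. The subgraphs $B_i$ that avoid $Y$ give a clique minor of order at least $2d(Y)$ in $L(G')$. We apply Theorem 3 to $L(G')$ with $T=\delta(Y)$.

Suppose that a separation $(P,Q)$ violates its hypothesis, with the edges of $B_i$ in $Q\setminus P$. Delete the edges of $P\cap Q$ from $G'$, and consider the component containing $B_i$. Its complement in $G^*$ is a small superset of $Y$ of order less than $d(Y)$, which is impossible. $\square$

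Next, sort the atoms into *kinds*. The atoms that meet $V(G)\setminus U$ form one kind. The new leaves at a given heavy vertex form one kind. Every other atom is a proper subset of $U$ and so has at most $s$ vertices. These atoms are sorted by isomorphism type, recording the inner ends of their outgoing edges. The number of kinds is at most a bounded number $K$.

The *cost* of a kind is the minimum order of a small set containing all its atoms, or $\infty$ if there is no such set. The first kind has cost at most $D+D^2$, because at most $D$ atoms meet both $U$ and its complement. Define

$$b(a)=Ka+(3h+1)D,\qquad g(a)=b(a)\,(b(a)+1)\,4^{b(a)}.$$

Starting from $D+D^2$ and iterating $g$ at most $K$ times, we find a bounded number $a\ge D+D^2$ such that no cost lies in the interval $(a,g(a)]$. Call a kind *cheap* if its cost is at most $a$.

Let $S$ be a small set of minimum order that contains all atoms of cheap kinds. Then $S$ is linked and $d(S)\le Ka$.

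Every atom $Y_u$ is contained in $S$ or disjoint from it. If $u\in S$, this follows as in Claim 2. If $u\notin S$ and $Y_u$ meets $S$, then $d(Y_u\setminus S)>d(Y_u)$. By (1) we get $d(S\setminus Y_u)<d(S)$, contrary to the choice of $S$.

The leaves at a heavy vertex outside $S$ are not of a cheap kind, since $d(S)<t$. By the minimality of $d(S)$, no edge of $\delta(S)$ is incident with a new leaf. We may therefore regard $S$ as a subset of $V(G)$ as well.

*Claim 4.* Given a list of at most $3h$ kinds that are not cheap, possibly with repetitions, there are distinct atoms of these kinds outside $S$ whose union with $S$ is linked. The order of this union is the sum of the orders of its parts.

*Proof.* We add the atoms one at a time. Let $S'$ be the current linked union, and let $b=b(a)$. Consider the small sets $Y\supseteq S'$ of order at most $b$, all of whose components meet $S'$. Each of them avoids one of $B_1,\dots,B_{b+1}$. By Theorem 5, they all lie in one small set $S^*$ of order at most $g(a)$.

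The next kind has cost more than $g(a)$, so it has an atom $Y_0\not\subseteq S^*$. This atom is disjoint from $S'$. Suppose that a small set $Y\supseteq S'\cup Y_0$ has order less than $d(S')+d(Y_0)\le b$. Let $Y_1$ be the union of the components of $Y$ that meet $S'$. Then $Y_1\subseteq S^*$, so the connected set $Y_0$ lies in $Y\setminus Y_1$. Since $S'$ and $Y_0$ are linked,

$$d(Y)=d(Y_1)+d(Y\setminus Y_1)\ge d(S')+d(Y_0),$$

a contradiction. Hence $S'\cup Y_0$ is linked and has order $d(S')+d(Y_0)$. $\square$

We now construct the larger graph $G^+$. Let $m$ be a bounded number with $m\ge\max\{Ka,D\}$. If every atom of $G$ outside $S$ has order at most two, put $G^+=G$. Otherwise we use the following network.

A *hub* with $q$ *sockets* consists of $q$ paths, each with $q-1$ vertices, and one edge between every two of these paths. These edges are chosen to form a matching. The sockets are the first vertices of the paths. A hub stays subcubic when one further edge is attached to each socket, and any disjoint pairs of sockets are joined in it by disjoint paths.

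Take a square array of hubs, each with $5m+3h$ sockets. Join every two horizontally or vertically adjacent hubs by a *bundle* of $m$ edges. Give each hub $h$ *spare vertices*, each adjacent to three of its sockets. Every socket is used at most once, so this network is subcubic.

The *parts* of $G$ are $S$, the atoms outside $S$, and the heavy vertices outside $S$. Delete the edges between different parts, keeping their two half-edges. The half-edges at $S$ form one *plug*, and so do those at any one atom. Each half-edge at a heavy vertex outside $S$ is a plug by itself. Attach the $i$-th plug to distinct free sockets of the hub in position $(i,i)$. This defines $G^+$.

A deleted edge between plugs $i<j$ can be routed along row $i$ and then along column $j$. Each row and each column carries at most $m$ such routes. Hence $G$ is immersed in $G^+$.

*Claim 5.* The graph $G^+$ is $\mathcal F$-free.

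*Proof.* We may assume that the network was used. So some atom outside $S$ has order at least three, and its kind is not cheap. Suppose that $H\in\mathcal F$ is immersed in $G^+$. Using Claim 4, choose the following distinct atoms of $G^*$.

- For each atom outside $S$ that contains a branch vertex, choose an atom of the same kind.
- For each heavy branch vertex $z$ outside $S$, choose $\deg_H(z)$ new leaves at $z$.
- For each branch vertex in the network, choose an atom $Y_u$ of order at least three. The vertex $u$ will replace this branch vertex, whose degree is at most three.

Keep the part of the immersion inside $S$. Copy its parts inside atoms containing branch vertices to the chosen isomorphic atoms. Every remaining segment of a path joins two ends, and each end is a boundary edge of one of these sets, a heavy branch vertex, or a branch vertex in the network. These ends correspond to distinct edges leaving the linked union given by Claim 4. By Claim 3, all the required pairs can be joined by edge-disjoint paths outside that union. This immerses $H$ in $G$, a contradiction. $\square$

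It remains to make $G^+$ smaller. Consider four hubs that form a square of the array, together with their spare vertices. We claim that the piece they define is equivalent to the piece obtained by deleting one of the four bundles between them.

Indeed, take an immersion of a graph of size at most $h$, in any context. Move the branch vertices in the interior of the piece to distinct spare vertices. For each path, replace the portion between its first and last vertices in the interior by a route through the three remaining bundles. There are at most $h\le m$ paths, so each can use its own edge in every bundle. Inside each hub, these routes join disjoint pairs of sockets. This proves the equivalence.

Applying these rules from right to left, we delete all vertical bundles except those in the first column. The hubs are now arranged in a tree. There are at most $h$ heavy vertices, and the atoms outside $S$ have at most $s$ vertices each. So the piece on the complement of $S$ now has bounded tree-width, and it has at most $m$ boundary vertices. The same is true if the network was not used, because then the atoms outside $S$ are arranged in paths and cycles once the heavy vertices are removed.

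By Lemma 4, bounded rules turn this piece into one of size at most $N_1$, where $N_1$ does not depend on $t$. In $G$, the piece on the complement of $S$ contains at least $t-m$ of the subgraphs $B_i$. Choosing $t>N_1+m$ makes the final graph smaller than $G$. $\square$

### 4.4 The Main Results

*Proof of Theorem 7.* Choose $N=N(h)$ larger than all the bounds used below. Let $\mathcal D$ be a closed class satisfying the hypothesis.

Suppose first that $\mathcal F=\emptyset$. Any two pieces with the same labels that contain $K_h$ in their interiors are equivalent. Given a graph $G$, subdivide each of its edges and add a disjoint copy of $K_h$. In the presence of this copy, rules of $\mathcal R_h$ delete the subdividing vertices one at a time, and then the isolated vertices. Since $K_h\in\mathcal D$ and $\mathcal D$ is closed, we get $G\in\mathcal D$.

Now let $\mathcal F\neq\emptyset$, and suppose that $G$ is a smallest $\mathcal F$-free graph outside $\mathcal D$. Its size is more than $N$. Rules of $\mathcal R_h$ preserve both $\mathcal F$-freeness and membership in $\mathcal D$. Hence $G$ has no reducible piece of size at most $N$.

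For minors, $G$ is a $\max\{h,3\}$-sparse piece with empty boundary. This contradicts Lemma 6.

For immersions, let $t$ be given by Lemma 7. Let $U$ be a minimal vertex set with $d(U)\le2h$ and $|U|>s(2h)$. Such a set exists, since $V(G)$ has these properties. The piece $G\langle U\rangle$ is reducible by Lemma 3, so its size is more than $N$. By Lemma 6 it is not $t$-sparse, and therefore Lemma 7 applies. The graph in which it immerses $G$ is $\mathcal F$-free and, as $\mathcal D$ is closed, lies outside $\mathcal D$. Rules of $\mathcal R_h$ turn it into a smaller counterexample, a contradiction. $\square$

For minors, the proof never enlarges the graph when $\mathcal F\neq\emptyset$. This gives a stronger conclusion.

**Theorem 9.** *Let $\mathcal C$ be a minor-closed class other than the class of all graphs. From $\mathbf{obs}(\mathcal C)$ one can compute a finite set of size-decreasing rules and a finite set $\mathcal S$ of graphs with the following property. If the rules are applied to a graph $G$ in any order until none applies, then the result belongs to $\mathcal S$ if and only if $G\in\mathcal C$.*

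*Proof.* Let $h$ bound the sizes of the obstructions. Take the rules of $\mathcal R_h$ in their strictly size-decreasing direction, and let $\mathcal S$ consist of the members of $\mathcal C$ of size at most $N(h)$. The rules preserve membership in $\mathcal C$. By Lemma 6, one of them applies to every member of $\mathcal C$ outside $\mathcal S$. $\square$

We conclude with the characterization of the information needed to compute obstructions.

**Theorem 10.** *Let $\mathcal C$ be closed under minors or under immersions. There is an algorithm, independent of $\mathcal C$, that computes $\mathbf{obs}(\mathcal C)$ from a membership test for $\mathcal C$ and an enumeration of $\sim_{\mathcal C}$. Conversely, from $\mathbf{obs}(\mathcal C)$ one can compute decision procedures for membership in $\mathcal C$ and for $\sim_{\mathcal C}$.*

*Proof.* The relation $\sim_{\mathcal C}$ contains $\equiv_{h_0}$ whenever $h_0$ bounds the sizes of the obstructions. So the first assertion follows from Lemma 2. The second follows from Lemma 1. $\square$

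## 5 Conclusions and further work

We have shown that every minor-closed or immersion-closed class is finitely generated by local rules. It follows that knowing its obstruction set is effectively equivalent to knowing its members and its canonical congruence. The function $N$ is computable, but the bound given by our proof is far too large for practical use.

For a class such as the knotlessly embeddable graphs, Theorem 7 reduces the completeness of a proposed list of obstructions to finitely many membership statements and finitely many statements $X\sim_{\mathcal C}X'$. It does not provide a way of verifying them. Finding certificates for these statements in natural topological classes seems a worthwhile problem.

Two further questions arise from Section 4.3. First, which immersion-closed classes have a finite reduction system as in Theorem 9? Second, does Theorem 7 hold for strong immersions? Our argument routes paths through branch vertices and bounds the number of heavy vertices, and neither step is available for that ordering.
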